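\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Equation of State for the Optical Spectral Weight in Mott-Hubbard Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the temperature dependence of the optical spectral weight of the Hubbard model near the Mott transition, in the limit of large lattice coordination. The derivation expands the full dynamical mean field equations about their known critical ground state and uses no approximate impurity solver. The weight in excess of that of the insulator obeys a cubic equation of state in interaction, doping and temperature. At half filling its $T^2$ coefficient diverges as $Z^{-2}$, where $Z$ is the quasiparticle residue. The metallic solution ends, after losing one third of the excess weight, at a temperature proportional to $Z^{3/2}$, far below the coherence scale. We also find how the weight is shared among the three features of the spectrum, and show that its thermal loss is proportional to the dc resistivity.
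\end{abstract}

\maketitle

Cooling a metal that lies close to a Mott transition adds weight to its optical conductivity. Rozenberg {\sl et al.} predicted this effect from the dynamical mean field theory of the Hubbard model \cite{rmp} and observed it in $V_2O_3$ \cite{roz}. Their calculation was numerical, and it tied the effect to the coherence temperature $T_{coh}\sim ZD$, where $Z$ is the quasiparticle residue and $D$ the half bandwidth. Later work has kept this scale. Toschi {\sl et al.} fitted the weight of the doped model to $W(0)-BT^2$ and attributed the large $B$ mainly to the reduced bandwidth $ZD$ \cite{toschi}. The temperature at which the metallic solution disappears has likewise been estimated as $T_{coh}$ \cite{aguiar}. To our knowledge no formula for $W(T)$ has been derived from the full mean field equations. We give one here, which becomes exact as the transition is approached.

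This paper establishes two results: {\it i)} the spectral weight obeys the equation of state (\ref{eos}), whose solution (\ref{law}) at half filling gives the whole curve $W(T)$ in terms of ground state data, with no adjustable constant and with a temperature scale $Z^{3/2}D$ in place of $T_{coh}$; and {\it ii)} the low frequency feature, the intermediate band and the Hubbard band all follow this one curve, with shares fixed by Eqs.~(\ref{ratio}) and (\ref{mid}).

We consider the paramagnetic phase of
\begin{equation}
H=-\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}
+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right)
-\mu\sum_i(n_i-1)
\end{equation}
at infinite coordination, with a semicircular density of states $\rho^o(\epsilon)$ and $D=2t$. We set $\hbar=k_B=1$. The local Green function $G$ is that of an Anderson impurity with hybridization function $\Delta=t^2G$. With the notation $(P,Q)=-T\sum_nP(i\omega_n)Q(i\omega_n)$, this condition makes
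\begin{equation}
{\cal F}[\Delta]=\frac{(\Delta,\Delta)}{t^2}+F_{imp}[\Delta],
\qquad \delta F_{imp}=-2(G,\delta\Delta),
\label{func}
\end{equation}
stationary. The stationary value is the free energy per site $F$ \cite{kotliar}.

Vertex corrections to the conductivity vanish in this limit. Dropping a constant prefactor,
\begin{equation}
\sigma(\omega)=4\int d\epsilon\,\phi(\epsilon)\int d\omega'\,
A(\epsilon,\omega')A(\epsilon,\omega'+\omega)\,
\frac{f(\omega')-f(\omega'+\omega)}{\omega},
\label{kubo}
\end{equation}
where $f$ is the Fermi function and $\phi=(4t^2-\epsilon^2)\rho^o/3$ \cite{cms}. The function $A$ is the normalized spectral density of $G(\epsilon,z)=1/(\zeta-\epsilon)$, with $\zeta=z+\mu-\Sigma=G^{-1}+t^2G$. From $\phi'=-\epsilon\rho^o$ one finds
\begin{equation}
\int\frac{\phi\,d\epsilon}{(\zeta-\epsilon)^2}=t^2G^2,
\qquad
\int\frac{\phi\,d\epsilon}{\zeta-\epsilon}=t^2G-\frac{t^4G^3}{3}.
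\label{hilb}
\end{equation}
The first identity relates the optical weight to the kinetic energy,
\begin{equation}
W\equiv\int_0^\infty\sigma\,d\omega=2t^2(G,G)=-\langle K\rangle
=-t\frac{\partial F}{\partial t}.
\label{sum}
\end{equation}
In the half filled ground state the Drude weight is $W_D=2Z\phi(0)=8tZ/3\pi$ and the slope of the specific heat is $\gamma=2\pi/(3tZ)$. Thus $\gamma W_D=16/9$.

Earlier analytic work on these equations treated the critical ground state by the projective selfconsistent method \cite{moeller,fkm,kotliar}, whose reduction to a Kondo model we borrow, and the finite temperature end point by a Landau expansion \cite{klr}. The closest precedent for our temperature scale is the slave boson approximation, in which the limit of stability of the metal shifts as $T^{2/3}$ \cite{fresard}. That saddle point has no Hubbard bands, no incoherent absorption and no scattering. It therefore cannot tell whether the same power survives when the quasiparticles can decay, nor describe the total optical weight.

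Let $U_c\approx2.9D$ be the interaction at which the metal disappears at $T=\mu=0$, and let $h=\ln(U_c/U)$. At fixed $U$ we have $dh=dt/t$. We take as input three established properties of the solution \cite{rmp,moeller,fkm,kotliar,num,tong}.

{\it (a)} The insulator, labeled by $I$, is a regular solution on both sides of $U_c$. It has a finite gap $|\omega|<E_g$, and its impurity ground state is a spin doublet.

{\it (b)} The metallic ground state merges continuously with the insulator. It has a central resonance of weight $w\propto Z\propto h$, whose Green function tends to a scaling form $G_L(z)=g(z/wt)/t$. Its energy lies below $E_I$ by an amount proportional to $h^2$. For small $h<0$, doping sets in at $\mu^2\propto-h$.

{\it (c)} The scaling solution is a local Fermi liquid.

We also make the regularity assumption on which the projective method rests.

{\it (d)} The spectral density of $g$ decays rapidly, and a rescaling of frequency is the only zero mode of the linearized equation for $g$.

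Properties {\it (a)--(c)} rely in part on numerical solutions, and we do not prove them or {\it (d)}. What follows is an asymptotic expansion based on these four statements. Terms exponentially small in $E_g/T$ are dropped, so that $F_I=E_I-T\ln2$, and $W_I$ depends on neither $T$ nor $\mu$.

We first relate the excess weight
\begin{equation}
y=W-W_I
\end{equation}
to the resonance. Write $\Delta=\Delta_I+\eta$. Since $\Delta_I=t^2G_I$, Eq.~(\ref{func}) becomes
\begin{equation}
{\cal F}=F_I+\frac{(\eta,\eta)}{t^2}+N,\qquad
N=F_{imp}[\Delta_I+\eta]-F_{imp}[\Delta_I]+2(G_I,\eta).
\label{split}
\end{equation}
By construction $N$ has no term linear in $\eta$. Stationarity allows us to take the derivative in (\ref{sum}) at fixed $\eta$, which gives the exact relation
\begin{equation}
y=\frac{2(\eta,\eta)}{t^2}-t\left.\frac{\partial N}{\partial t}\right|_\eta .
\label{exact}
\end{equation}

To evaluate $N$, cut the bath at $|\omega|=E_g/2$, so that $\eta=\Delta_L+\eta_H$ with $\Delta_L=t^2G_L$. The impurity hamiltonian is then $H_H+H_L+\sum_\sigma(c^\dagger_\sigma\psi_\sigma+h.c.)$. Here $H_H$ contains the site and the high energy bath, $H_L$ is the low energy bath, and $\{\psi_\sigma,\psi_\sigma^\dagger\}=t^2w$. The operator $\psi$ has norm $O(w^{1/2})$, and each commutator with $H_L$ brings a further factor $w$. The high energy part of $G$ is perturbed at second order in $\psi$, so by {\it (a)} we have $\eta_H=O(w)$.

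A Schrieffer-Wolff transformation \cite{sw} onto the doublet $\vec S$ of $H_H$ gives, apart from a constant linear in $\eta$,
\begin{equation}
H_K=H_L+\sum_{\sigma\sigma'}\psi^\dagger_\sigma
\left(\Gamma\,\vec S\cdot\vec\sigma+v\right)_{\sigma\sigma'}\psi_{\sigma'}+O(w^2).
\label{kondo}
\end{equation}
The couplings are
\begin{equation}
\Gamma=G_{I\uparrow}(\mu)-G_{I\downarrow}(\mu),\qquad
v=\tfrac12\left[G_{I\uparrow}(\mu)+G_{I\downarrow}(\mu)\right],
\label{gamma}
\end{equation}
where $G_{I\sigma}(z)$ is the Green function of the symmetric insulating impurity problem with its moment pointing up. Particle-hole symmetry makes $\Gamma$ even and $v$ odd in $\mu$. Every term omitted from (\ref{kondo}) has an even number of factors $\psi$, so only integer powers of $w$ occur. These terms are small in operator norm. Their effect on the free energy is therefore $O(w^2)$ at any temperature, however strong the Kondo screening.

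Take $\mu=0$ for the moment, and let $F_K$ be the impurity free energy of $H_K$. It has no term linear in $\Delta_L$, because $\vec S$ is traceless. Hence
\begin{equation}
N=F_K+T\ln2+O(w^2),\qquad
\frac{2(\eta,\eta)}{t^2}=W_L+O(w^2),
\label{red}
\end{equation}
where $W_L=2t^2(G_L,G_L)$ is of order $w$. At fixed $\eta$ the hopping enters $N$ only through $\Delta_I$. It changes $\Gamma$, and it changes the coefficients of the remainder without changing its order. Rescaling $\psi$ shows that $F_K$ depends only on the product $\Gamma\Delta_L$, so
\begin{equation}
\Gamma\frac{\partial F_K}{\partial\Gamma}=-2(G_L,\Delta_L)=-W_L
\end{equation}
to leading order. Equation (\ref{exact}) now reads
\begin{equation}
y=R\,W_L+O(w^2),\qquad
R=\left.\frac{\partial\ln(t\Gamma)}{\partial\ln t}\right|_U .
\label{ratio}
\end{equation}
The whole rearrangement of the Hubbard bands is contained in the number $R$, which is a property of the insulator alone. It is positive, since by {\it (b)} the ground state has $y=\partial(E_I-E)/\partial h\propto w$. A small $\mu$ adds a relative correction of order $\mu^2$.

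We now determine the size of the resonance. Measure energies in units of $wt$ and put $a=\psi/(t\sqrt w)$. The free propagator of $a$ is then $g$, and the interaction in (\ref{kondo}) is $a^\dagger\Psi$, with $\Psi=t(\Gamma\vec S\cdot\vec\sigma+v)a$. The low energy selfconsistency condition becomes
\begin{equation}
g=\langle\langle\Psi;\Psi^\dagger\rangle\rangle+O(w),
\label{scaled}
\end{equation}
where $g$ has unit spectral weight and the propagator is evaluated at temperature $T/wt$. The temperature enters only through this ratio. The critical problem of Ref.~\cite{moeller} is thus subject to four small perturbations: $h$, $w$, $\mu$ and $T/wt$.

The linearized equation is symmetric, because it derives from a functional. By {\it (d)} it has a single zero mode, whose amplitude is fixed by the normalization of $g$. There is therefore a unique nearby solution provided one scalar condition holds, namely that the total perturbation has no component along that mode. The component due to $h$ is nonzero: $h$ shifts the functional by $-hRW_L$, and $W_L$ changes under a rescaling of frequency. So the condition can be solved for $h$.

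By (\ref{ratio}) we may use $y$ in place of $w$. Let $\theta=T/y$, and let $\xi$ be the largest of $y/t$, $\mu^2/t^2$ and $\theta^2$. The solution is even in $\mu$, and by {\it (c)} its thermal corrections start at order $\theta^2$. Thus
\begin{equation}
h=by-\lambda\mu^2+{\cal H}(\theta)+O(\xi^2),\qquad {\cal H}(0)=0 .
\label{form}
\end{equation}
The constants $b$ and $\lambda$ describe the ground state and are positive by {\it (b)}. Indeed $E_I-E=h^2/2b$ at $\mu=0$, and doping begins at $\mu^2=-h/\lambda$.

Thermodynamics fixes ${\cal H}$. By (\ref{split}) and (\ref{red}), ${\cal F}-E_I$ is $w$ times a function of $T/w$, plus similar terms with higher powers of $w$. The entropy is $S=-\partial{\cal F}/\partial T$ at fixed bath. It is therefore a function of $\theta$, with regular corrections in $y$ and $\mu^2$. By {\it (c)} it is linear at small $\theta$, with the slope $\gamma$ of the ground state that has the same $y$ and $\mu$. Since $\gamma\propto1/Z\propto1/y$,
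\begin{equation}
S=\frac{\alpha T}{y}\,[1+O(\xi)],\qquad
\alpha=\frac{16}{9}\lim_{h\to0^+}\left.\frac{y}{W_D}\right|_{T=\mu=0}.
\label{entropy}
\end{equation}
It is essential that this expansion is made at fixed $y$, where it holds for all $T\ll y$. At fixed $U$ it fails much earlier, as we shall see.

With the doping $\delta=n-1$, Eq.~(\ref{sum}) gives
\begin{equation}
d(F-E_I+hy)=-S\,dT+h\,dy-\delta\,d\mu .
\end{equation}
One Maxwell relation is $\partial h/\partial T=-\partial S/\partial y=\alpha T/y^2$. Integrating from $T=0$ gives ${\cal H}=\alpha\theta^2/2$. A second is $\partial\delta/\partial y=-\partial h/\partial\mu=2\lambda\mu$, which we integrate at $T=0$ from the insulator, where $y=\delta=0$. The third, $\partial\delta/\partial T=\partial S/\partial\mu$, shows that the thermal correction to $\delta$ is of relative order $\theta^2$. We arrive at the equation of state
\begin{equation}
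h+\lambda\mu^2=by+\frac{\alpha T^2}{2y^2}+O(\xi^2),\qquad
\delta=2\lambda\mu y\,[1+O(\xi)].
\label{eos}
\end{equation}

Consider half filling with $h>0$. From here on $Z$, $\gamma$, $W_D$ and $y_0$ denote values at $T=0$, so that $y_0=h/b$. The ratio $x=y/y_0$ satisfies
\begin{equation}
x^2(1-x)=\frac{4}{27}\frac{T^2}{T_s^2},\qquad
T_s^2=\frac{8hy_0^2}{27\alpha}=\frac{h\,y_0W_D}{6}.
\label{cubic}
\end{equation}
The substitution $x=(1+2\cos\varphi)/3$ turns the left side into $\frac{4}{27}\sin^2(3\varphi/2)$. The root that starts from $x=1$ is therefore
\begin{equation}
W(0)-W(T)=\frac43\,[W(0)-W_I]\,
\sin^2\!\left(\frac13\arcsin\frac{T}{T_s}\right).
\label{law}
\end{equation}
This is our main result. The other positive root has $x<2/3$ and $\partial h/\partial y<0$, and corresponds to the unstable solution found numerically in Ref.~\cite{tong}. The two roots meet at $T_s\propto h^{3/2}$. There the metallic branch ends with a square root singularity, having lost exactly one third of its excess weight.

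The expansion remains controlled along the entire branch. The parameter $\theta^2$ is largest at $T_s$, where it equals $2h/3\alpha$. Hence $\xi=O(h)$ throughout, and the relative error is $O(h)$ both in $T_s$ and in (\ref{law}) at fixed $T/T_s<1$. It also follows that $T_s/T_{coh}\propto h^{1/2}\to0$. Close to $U_c$ the metal loses its weight, and then its stability, while it is still a good Fermi liquid. The cause is entropic. A narrower resonance lowers the free energy by an amount of order $\gamma T^2$, and this has to compete only with a condensation energy of order $h^2D$.

For $T\ll T_s$, Eq.~(\ref{law}) reduces to $BT^2$ with
\begin{equation}
B=\frac{\gamma}{2h}=\frac{8}{9hW_D}\propto Z^{-2}.
\label{B}
\end{equation}
As a check, the Maxwell relation $\partial W/\partial T=\partial S/\partial h$ gives $B=-\frac12\partial\gamma/\partial h$, which agrees since $\gamma\propto1/h$. Its analogue for the double occupancy is well known \cite{werner}.

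Part of the branch is metastable. Its free energy is $E_I+by^2/2-hy-\alpha T^2/2y$, which crosses $F_I$ at $T_1=hy_0/(2\ln2)$. This is the known first order line \cite{rmp}. The three scales, collected in Table~\ref{tab}, are tied together by
\begin{equation}
T_s^2=\frac{\ln2}{3}\,T_1W_D .
\end{equation}
In strict equilibrium (\ref{law}) holds up to $T_1$, where only a fraction $O(h)$ of $y_0$ has been lost, and the rest is lost in a jump. Between $T_1$ and $T_s$ it describes the superheated metal. At a given small $T$, the equilibrium enhancement $W(0)-W(T)$ is thus $h/b$ for $0<h<h_1=(2bT\ln2)^{1/2}$, and at most of order $T$ outside this window. Its maximum is $(2T\ln2/b)^{1/2}$, to be compared with $T^2/D$ in a band metal.

This triangle exhausts a sum rule that needs none of {\it (a)--(d)}. On any lattice with a bounded density of states, at $\mu=0$ and fixed $U$, the quantity $W=-\langle K\rangle$ obeys
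\begin{equation}
\int_0^\infty\frac{dt}{t}\,[W(0)-W(T)]=T\ln\left(2+2e^{-U/2T}\right).
\label{rule}
\end{equation}
To see this, note that $W(0)-W(T)=-t\,\partial_t[F(0)-F(T)]$. At $t=0$ the bracket equals the right side of (\ref{rule}). For any $t$ it lies between $0$ and $TS(T)$, and concavity gives $S(T)\le[F(T)-F(T')]/(T'-T)$ for $T'>T$. The interaction has norm $U/4$ per site, so comparison with free electrons bounds the numerator by $U/2+O(T'^2/t)$. Choosing $T'=\sqrt{tU}$ shows that the bracket vanishes as $t\to\infty$, which proves (\ref{rule}). The area of the triangle is $h_1^2/2b=T\ln2$, which is the full value at low $T$.

We next consider fixed doping. Eliminating $\mu$ from (\ref{eos}) gives, to leading order,
\begin{equation}
by^3-hy^2=\frac{\delta^2-2\alpha\lambda T^2}{4\lambda}.
\label{doped}
\end{equation}
Doping and temperature enter in a single combination. When that combination is positive, the weight at $(\delta,T)$ equals the ground state weight at the smaller doping $(\delta^2-2\alpha\lambda T^2)^{1/2}$. This refers to the homogeneous solution, which is locally stable against phase separation as long as $\alpha T^2<by^3$. Differentiating (\ref{doped}) gives
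\begin{equation}
B=\frac{\gamma}{2(3by_0-2h)},
\end{equation}
where $y_0$ is now the root of (\ref{doped}) at $T=0$. In the lightly doped insulator, $by_0\ll-h$, this is $\gamma/(4|h|)\propto1/Z$, the power expected from band narrowing \cite{toschi}. It crosses over to $Z^{-2}\propto|\delta|^{-4/3}$ at $U=U_c$, and to (\ref{B}) in the half filled metal.

We now return to half filling and ask where in frequency the weight is lost. We have $G(\epsilon,z)=G/(1-\epsilon G+t^2G^2)$. For $z=O(wt)$ we may replace $G$ by $G_L$ in this expression, because $G_I(0)=0$. The result behaves as $w/z$ for $|z|\gg wt$. Each $A(\epsilon,\omega)$ therefore consists of a central part $A_L$ of weight $w$, and of Hubbard bands that tend to $A_I$. Equation (\ref{kubo}) splits into the three features identified in Ref.~\cite{roz}.

Transitions within the resonance form the low frequency feature. By the first identity in (\ref{hilb}), applied to $G_L$, their weight is $W_L=y/R$. Their conductivity depends only on $\omega/y$ and $\theta$. For $\omega\gg T$, heating therefore just contracts the frequency axis of the ground state spectrum by the factor $x(T)$. For $\omega$ of order $T$ the line shape is the Fermi liquid one of Ref.~\cite{berthod}, with residue $Zx(T)$.

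Transitions between the resonance and the Hubbard bands form the intermediate band, which starts at $E_g$, half the optical gap of the insulator. Let $wp(\epsilon)=\int fA_L\,d\omega$ be the occupied central weight. Up to corrections $O(h)$, the function $p$ is that of the critical ground state, and $p(\epsilon)+p(-\epsilon)=1$. The two Hubbard bands contribute equally, so
\begin{equation}
\sigma_M(\omega)=\frac{8w}{\omega}\int d\epsilon\,\phi(\epsilon)\,p(\epsilon)\,A_I(\epsilon,\omega).
\end{equation}
This band keeps its shape on heating, and its height is proportional to $x(T)$.

Its weight does not depend on $p$. Since $G_I(\epsilon,0)=0$, we have
\begin{equation}
\int_0^\infty A_I(\epsilon,\omega)\frac{d\omega}{\omega}
=\frac12\int_{-\infty}^\infty A_I(\epsilon,\omega)\frac{d\omega}{|\omega|}.
\end{equation}
The right side is even in $\epsilon$, so $p$ may be replaced by $1/2$. Using $1/|\omega|=(2/\pi)\int_0^\infty d\nu/(\nu^2+\omega^2)$ and the second identity in (\ref{hilb}), we obtain
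\begin{equation}
W_M=\frac{4w}{\pi}\int_0^\infty\frac{d\nu}{\nu}
\left(t^2|G_I(i\nu)|+\frac{t^4}{3}|G_I(i\nu)|^3\right).
\label{mid}
\end{equation}

Transitions between the two Hubbard bands carry the remainder, $W_I+(R-1)W_L-W_M$. All three departures from the insulator are thus proportional to $x(T)$. Of the total weight gained on cooling, a fraction $1/R$ appears in the low frequency feature. With the atomic coupling $\Gamma=4/U$ one would have $R=1$. Any net gain at higher frequencies is therefore due to the dressing of the local moment by the Hubbard bands.

Reference \cite{roz} also connected the optical anomaly with the rapid rise of $\rho_{dc}$. This connection can be made exact. By (\ref{scaled}) and {\it (c)}, the low energy scattering rate is $|{\rm Im}\Sigma|=\kappa t(\omega^2+\pi^2T^2)/y^2$, where $\kappa$ is a pure number belonging to the critical ground state. We insert $\int A^2d\epsilon=1/(2\pi|{\rm Im}\Sigma|)$ and $\int(-f')\,d\omega/(\omega^2+\pi^2T^2)=1/(12T^2)$ in (\ref{kubo}), and find $\rho_{dc}=9\pi^2\kappa\theta^2/2$. The equation of state gives $\theta^2=2b(y_0-y)/\alpha$. Hence
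\begin{equation}
\rho_{dc}(T)=\frac{9\pi^2\kappa b}{\alpha}\,[W(0)-W(T)].
\label{rho}
\end{equation}
At $T_s$ both sides exceed their $T^2$ extrapolations by the factor $9/4$. Their ratio, however, is independent of $T$ and of $U$ along the whole branch.

In summary, the enhancement of optical weight found in Ref.~\cite{roz} follows the closed law (\ref{law}) near the Mott transition. The law involves only the distance to the transition, the Drude weight and the excess weight of the ground state. It extends to finite doping through (\ref{doped}), and it governs each feature of the spectrum as well as the resistivity. We have not computed the coefficients of the $O(h)$ corrections. They may be large at the value $U=2.1D$ used for $V_2O_3$, where $h\approx0.3$, so we attempt no fit to those data. In finite dimensions intersite exchange also removes the spin entropy of the insulator at low temperature. The sum rule (\ref{rule}) survives this effect, and it remains to be seen how much of the equation of state does.

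\begin{table}
\begin{center}
\begin{tabular}{lcc}
\hline
Quantity & Leading form & Power of $Z$\\
\hline
First order temperature $T_1$ & $hy_0/(2\ln2)$ & $2$\\
End of the metallic branch $T_s$ & $(hy_0W_D/6)^{1/2}$ & $3/2$\\
Coherence temperature $T_{coh}$ & of order $W_D$ & $1$\\
Weight lost at $T_s$ & $y_0/3$ & $1$\\
Coefficient $B$ & $8/(9hW_D)$ & $-2$\\
\hline
\end{tabular}
\caption{Results for the half filled metal as $h=\ln(U_c/U)\to0$, with $y_0=W(0)-W_I$.}
\label{tab}
\end{center}
\end{table}

\end{document}
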